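# A short proof of Bion-Nadal's theorem on time consistent convex procedures and nonlocal Bellman equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bion-Nadal constructed time consistent convex procedures from non-dominated families of jump diffusions with merely continuous coefficients. She showed that they yield viscosity solutions of fully nonlinear, nonlocal equations. We give a short, complete proof. One finite backward induction gives time consistency and the Feller property. One weight function gives the subsolution property, the growth bound and the terminal condition. The nonlinear part of the argument uses no stopping times, maximal inequalities or analytic sets. We also show by an example that one hypothesis of the original theorem must be corrected in the jump case.

## 1. Introduction

The main result of [1] concerns the supremum of penalised conditional expectations over all finite pastings of a family of martingale problems. It has two parts.

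- The supremum is a time consistent convex procedure with a Feller property [1, Theorems 3.13, 6.6, 8.3].
- Its value function $v$ is a viscosity supersolution of a Bellman equation, and the upper envelope $v^*$ is a subsolution. If comparison holds, $v$ is the unique solution [1, Theorems 9.2, 9.4, 9.5].

**Previous proofs.** The only proof I know under these hypotheses is the original one, which refers to the companion paper [2] for several steps. Three other methods give related theorems.

- *Semigroup envelopes* go back to Nisio [3]. The general version of Nendel and Röckner [4] is sublinear and time homogeneous. It assumes a uniform Lipschitz estimate for the linear semigroups, which is not available here.
- *Measurable selection* gives dynamic programming over all semimartingale laws with prescribed characteristics [5, 6]. In that setting Kühn [7] obtains the viscosity property from a maximal inequality, assuming that the value function is continuous. Criens and Niemann [8] prove this continuity under compactness and Lipschitz conditions.
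- *Weak dynamic programming* [9] and the *stochastic Perron method* [10] avoid measurable selection. They work with controlled stochastic differential equations and localise by stopping times.

**What is new.** The proof below makes three simplifications.

1. A single elementary estimate (Lemma 4) replaces Krylov's moment bounds, the uniform exit estimates of Lepeltier and Marchal, and the sequences of almost optimal controls used in [1].
2. Only lower semicontinuity is propagated. The continuity theory of penalties in [1, §7] and [2] becomes one application of Fatou's lemma.
3. A single formula, (6) below, gives time consistency, the Markov property and joint semicontinuity.

The resulting Theorem 1 holds for any family of well-posed coefficient fields, without convexity or ellipticity. The theorem of [1] is Corollary 2.

The backward induction is Nisio's. Its combination with a countable reduction is already in [1, §6]. Lemma 4 uses the majorisation device from the proof of Korovkin's theorem [11].

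**A necessary correction.** In the jump case, the proof of [1, Theorem 9.2] asserts that an admissible coefficient field passes through each point of the constraint set. This does not follow from weak lower hemicontinuity, and that theorem is false as printed (Section 7). For this one assertion I assume a weaker form of the selection property, condition (S) below. Theorem 1 needs no such condition.

## 2. Setting and statements

### Coefficients

Write $z=(u,x)\in[0,\infty)\times\mathbb R^n$. The symbol $\partial$ is the time derivative, and $D$ is the space gradient. We abbreviate lower and upper semicontinuous to lsc and usc. The usc envelope of $F$ is $F^*$. Constants $C$ may change from line to line.

A *triplet* $c=(a,b,\mu)$ consists of a symmetric matrix $a\ge0$, a vector $b$, and a measure $\mu$ on $\mathbb R^n\setminus\{0\}$, with
$$\|c\|=\max\Big(|a|,\ |b|,\ \int |y|^2\wedge|y|\,d\mu\Big)<\infty .$$
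Put
$$\tilde K\varphi(z)(y)=\varphi(u,x+y)-\varphi(z)-\frac{y\cdot D\varphi(z)}{1+|y|^2},$$
$$L^c\varphi=\tfrac12\operatorname{tr}(aD^2\varphi)+b\cdot D\varphi+\int\tilde K\varphi\,d\mu .$$
With $[\varphi]=\|D\varphi\|_\infty+\|D^2\varphi\|_\infty$, Taylor's formula gives
$$|\tilde K\varphi(z)(y)|\le C[\varphi]\,(|y|^2\wedge|y|),\qquad |L^c\varphi|\le C[\varphi]\,\|c\|. \tag{1}$$

Let $m(y)=|y|^2/(1+|y|^2)$. Triplets converge when $a$ and $b$ converge and the finite measures $m\mu$ converge weakly. For $\varphi\in C_b^{1,2}$, the function $\tilde K\varphi/m$ is bounded and jointly continuous in $z$ and $y\ne0$. Hence
$$(c,z)\mapsto L^c\varphi(z)\ \text{ is continuous.} \tag{2}$$

A *field* is a bounded continuous map $\theta$ from $[0,\infty)\times\mathbb R^n$ to triplets. Write $L^\theta\varphi(z)=L^{\theta(z)}\varphi(z)$. The field is *well posed* if for each $(s,x)$ there is exactly one law $Q^\theta_{s,x}$ on càdlàg paths under which $X=x$ on $[0,s]$ and
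$$\zeta(X_t)-\int_s^tL^\theta\zeta(u,X_u)\,du,\qquad t\ge s, \tag{3}$$
is a martingale for every $\zeta\in C_c^\infty(\mathbb R^n)$.

A *Stroock field* is a field for which $a(z)$ is always positive definite and $z\mapsto\int_A m\,d\mu(z)$ is continuous for every Borel set $A$. These are the coefficients used in [1]. They are well posed by [12, Theorem 4.3], which is also the starting point of [1].

### Controls

Fix $0\le r\le T$ and a nonempty set $\Theta$ of well-posed fields. Each $\theta\in\Theta$ carries a Borel cost $g^\theta:[0,T]\times\mathbb R^n\to\mathbb R$ that is bounded above and usc in $x$. No bound is assumed uniform in $\theta$.

Let $\Omega$ be the space of càdlàg paths on $[r,T]$, with $\mathcal F_s=\sigma(X_u:r\le u\le s)$. If there are no jumps, continuous paths may be used instead.

A *control* is an adapted process $\gamma$ that takes finitely many values in $\Theta$ and is constant in time on each interval $[s_i,s_{i+1})$ of some deterministic finite grid. A *solution for $\gamma$ from $(s,\omega)$* is a law on $\Omega$ under which $X=\omega$ on $[r,s]$ and the processes (3), with $\gamma_u$ in place of $\theta$, are martingales.

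Theorem 1(a) provides a unique solution $P^\gamma_{s,\omega}$, with expectation $E^\gamma_{s,\omega}$. For $\mathcal F_t$-measurable $Y$ bounded below, define
$$J^\gamma_{s,t}Y(\omega)=E^\gamma_{s,\omega}\Big[Y-\int_s^tg^{\gamma_u}(u,X_u)\,du\Big],\qquad \Pi_{s,t}Y=\sup_\gamma J^\gamma_{s,t}Y .$$

Let $\mathcal W_t$ be the cone of functions $\psi(X_{t_1},\dots,X_{t_k})$ with $t_i\in[r,t]$ and $\psi$ lsc and bounded below. The value $+\infty$ is allowed.

### The general theorem

Put $H_\Theta\varphi=\sup_{\theta\in\Theta}(L^\theta\varphi-g^\theta)$. As in [1], test functions belong to $C_b^{1,2}([0,t]\times\mathbb R^n)$. A test function *touches* a function from below (above) at $z_0\in[0,t)\times\mathbb R^n$ if it lies below (above) it everywhere, with equality at $z_0$.

The last two assertions of the theorem use a growth condition.

**(G)** There are $K$ and $p\ge1$ such that $-g^\theta(z)\le K(1+|x|)^p$ for all $\theta$ and $z$, and one of the following holds:

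- there are no jumps, and $\|\theta(z)\|\le K(1+|x|)$ for all $\theta$ and $z$;
- $p=1$, and $\|\theta(z)\|\le K$ for all $\theta$ and $z$.

**Theorem 1.**

**(a)** For each $\gamma,s,\omega$ there is exactly one solution $P^\gamma_{s,\omega}$. It is $\mathcal F_s$-measurable in $\omega$. For $t\ge s$, the kernel $P^\gamma_{t,\cdot}$ is a regular conditional distribution of $P^\gamma_{s,\omega}$ given $\mathcal F_t$.

**(b)** $\Pi_{s,t}$ maps $\mathcal W_t$ into $\mathcal W_s$. It is monotone, convex and continuous from below. For $s\le t\le u$,
$$\Pi_{s,u}=\Pi_{s,t}\Pi_{t,u}\quad\text{on }\mathcal W_u.$$
For each $Y\in\mathcal W_t$ and $s\le t$ there are controls $\gamma^k$ with $J^{\gamma^k}_{s,t}Y\in\mathcal W_s$ and $J^{\gamma^k}_{s,t}Y\uparrow\Pi_{s,t}Y$ everywhere.

**(c)** Let $h$ be lsc and bounded below, and let $t\le T$. There is a function $v$ on $[0,t]\times\mathbb R^n$, lsc, bounded below and independent of $r$, such that
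$$v(t,\cdot)=h,\qquad \Pi_{s,t}(h(X_t))=v(s,X_s).$$

**(d)** Suppose each $g^\theta$ is usc. If $\varphi$ touches $v$ from below at $z_0$, then $(\partial\varphi+H_\Theta\varphi)(z_0)\le0$.

**(e)** Suppose (G). If $\varphi$ touches $v^*$ from above at $z_0$, then $(\partial\varphi+H_\Theta\varphi)^*(z_0)\ge0$.

**(f)** Suppose (G), and let $h$ be continuous with $h\le C(1+|x|)^p$. Then $v\le C'(1+|x|)^p$ and $v^*(t,\cdot)=h$.

### The theorem of [1]

Let $\Gamma(z)$ be a set of triplets for each $z$, and put $\Gamma_K(z)=\{c\in\Gamma(z):\|c\|\le K\}$. Let $\Theta$ be the set of Stroock fields with $\theta(z)\in\Gamma(z)$ for all $z$, and put $g^\theta(z)=g(z,\theta(z))$. As is implicit in [1], we assume $\Theta\neq\emptyset$. There are two cases.

- *Diffusion case.* All jump measures vanish, and $g$ is Borel. On the graph of $\Gamma$, the function $g$ is bounded above, continuous in $(x,c)$ for each time, and satisfies $|g|\le C(1+|x|)^q$ for some $q$.
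- *Jump case.* Each $g^\theta$ is bounded and continuous.

The equation is
$$-\partial v-Hv=0,\qquad v(t,\cdot)=h, \tag{E}$$
where
$$H\varphi(z)=f\big(z,D\varphi(z),D^2\varphi(z),\tilde K\varphi(z)\big)=\sup_{c\in\Gamma(z)}\big(L^c\varphi(z)-g(z,c)\big).$$
As in [1], the last argument $k$ of $f$ carries the topology generated by the maps $k\mapsto\int k\,d\mu$. The statement that $f$ is usc includes, as usual, that $f<+\infty$.

The selection condition is the following.

**(S)** For every $z$ and $c\in\Gamma(z)$ there are $\theta_k\in\Theta$ with $\theta_k(z)\to c$ and $\limsup_k g^{\theta_k}(z)\le g(z,c)$.

The proof in [1] uses the stronger property that $\theta(z)=c$ for some $\theta\in\Theta$.

**Corollary 2.** In both cases, Theorem 1(a)–(c) holds. Suppose further that $\Gamma$ has closed convex values and that $h$ is continuous and bounded below.

1. In the diffusion case, assume that $\Gamma_K$ is lower hemicontinuous for all large $K$ and that $g$ is usc on the graph of $\Gamma$. In the jump case, assume (S). Then $v$ is a viscosity supersolution of (E).
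2. Assume that $f$ is usc. Assume also that every $c\in\Gamma(z)$ satisfies $\|c\|\le K(1+|x|)$ in the diffusion case, or $\|c\|\le K$ in the jump case. Then $v^*$ is a viscosity subsolution on $[0,t)\times\mathbb R^n$.
3. Assume the hypotheses of 1 and 2. Let $h$ have polynomial growth in the diffusion case, or linear growth in the jump case. If (E) satisfies the comparison principle for locally bounded functions, then $v$ is continuous and is the unique viscosity solution of (E).

Part 3 includes the Hölder and Lipschitz terminal data of [1].

### Textbook facts used

Besides Stroock's theorem, we use the following.

**(F1)** The martingale property (3) extends to $\varphi\in C_b^{1,2}$, with $\partial+L^\theta$ in place of $L^\theta$ [12, Theorem 1.1].

**(F2)** A bounded right-continuous martingale remains a martingale after time $t$ under almost every regular conditional law given $\mathcal F_t$ [13, Theorem 1.2.10].

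**(F3)** A sequence of laws on Skorokhod space is relatively compact if two conditions hold [14, Chapter 3, Theorems 9.1 and 9.4]. First, $\sup_{t\le N}|X_t|$ is tight for each $N$. Second, for each $\zeta\in C_c^\infty$, the process $\zeta(X)$ is a martingale plus the time integral of a progressive process that is bounded uniformly along the sequence.

**(F4)** A lower hemicontinuous map from a metric space to the nonempty closed convex subsets of a Banach space has a continuous selection through any given point of its graph [15].

## 3. The linear problems

**Lemma 3.** Let $\theta\in\Theta$, and let $\psi$ be lsc and bounded below on $\mathbb R^d\times\mathbb R^n$. Then
$$\Psi(\xi,s,x)=E_{Q^\theta_{s,x}}\Big[\psi(\xi,X_t)-\int_s^tg^\theta(u,X_u)\,du\Big]$$
is lsc and bounded below on $\mathbb R^d\times[0,t]\times\mathbb R^n$. Moreover, $Q^\theta_{s,x}$ is weakly continuous in $(s,x)$.

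*Proof.* The weak continuity is the classical compactness and uniqueness argument. Let $(s_k,x_k)\to(s,x)$ and $Q_k=Q^\theta_{s_k,x_k}$.

Take a smooth $\chi$ with $1_{\{|x|\le1\}}\le\chi\le1_{\{|x|\le2\}}$. By (1), for large $R$ the process
$$1-\chi(X_u/R)+C(N-u)/R,\qquad u\le N,$$
is a nonnegative $Q_k$-supermartingale starting at $CN/R$. Hence $Q_k(\sup_{u\le N}|X_u|>2R)\le CN/R$. By (F3), the sequence $(Q_k)$ is relatively compact.

For $\zeta\in C_c^\infty$, put $I_u=\int_0^u1_{\{w\ge s\}}L^\theta\zeta(w,X_w)\,dw$. By (1) and (2), this is a bounded continuous function of the path. The process $\zeta(X)-I$ differs from a $Q_k$-martingale by $O(|s_k-s|)$. It is therefore a martingale under any limit law $Q$: pass to the limit at times where $X$ is $Q$-a.s. continuous, then use right continuity.

Under $Q$ we have $X_0=x$, so $E_Q\zeta(X_u)=\zeta(x)$ for all $u\le s$. Thus $X=x$ on $[0,s]$, and $Q=Q^\theta_{s,x}$. Furthermore, for every $u$,
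$$E_{Q_k}\zeta(X_u)=\zeta(x_k)+E_{Q_k}I_u+o(1)\longrightarrow E_Q\zeta(X_u).$$
So the law of each $X_u$ is weakly continuous in $(s,x)$.

The first term of $\Psi$ is now lsc by the portmanteau theorem. With $C\ge\sup g^\theta$, the second term equals
$$\int_0^t1_{\{s<u\}}\,E_{Q^\theta_{s,x}}\big[C-g^\theta(u,X_u)\big]\,du-C(t-s).$$
The integrand is nonnegative and lsc in $(s,x)$. Fatou's lemma finishes the proof. ∎

**Proof of Theorem 1(a).** For a constant control $\theta$, let $P^\theta_{s,\omega}$ follow $\omega$ up to time $s$ and $Q^\theta_{s,\omega(s)}$ afterwards. This kernel is $\mathcal F_s$-measurable by Lemma 3. Any law that solves the same problem up to a time $u$ agrees with it on $\mathcal F_u$. To see this, prolong that law by $Q^\theta_{u,X_u}$ and use well-posedness.

For a general $\gamma$, start from $P^\gamma_{T,\omega}=\delta_\omega$ and go backwards along the grid. If $u$ is the first grid point after $s$, set
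$$P^\gamma_{s,\omega}=\int P^\gamma_{u,\omega'}\;P^{\gamma_s(\omega)}_{s,\omega}(d\omega'). \tag{4}$$
This is $\mathcal F_s$-measurable in $\omega$. It solves the problem on $[s,u]$ by construction, and on $[u,T]$ by induction.

Conversely, any solution agrees with $P^{\gamma_s(\omega)}_{s,\omega}$ on $\mathcal F_u$. By (1), countably many $\zeta$ suffice in (3). So by (F2), its conditional laws given $\mathcal F_u$ are almost surely solutions from time $u$. By induction they equal $P^\gamma_{u,\cdot}$, and the solution is (4).

Applying (F2) and uniqueness at an arbitrary time $t$ gives the last assertion. ∎

Part (a) and its proof give two rules:
$$J^\gamma_{s,u}=J^\gamma_{s,t}J^\gamma_{t,u}, \tag{5a}$$
$$J^\gamma_{s,t}Y(\omega)=J^{\gamma_s(\omega)}_{s,t}Y(\omega)\quad\text{if $\gamma$ is constant in time on $[s,t)$.} \tag{5b}$$
In particular, $J^\gamma_{s,t}$ depends only on the restriction of $\gamma$ to $[s,t)$.

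**Identification with [1].** Formula (4) is the stepwise definition of the canonical conditional expectation $T^\gamma_s$ of [1]. Thus $J^\gamma_{s,t}Y=T^\gamma_sY-\alpha_{s,t}(Q^\gamma_{r,y})$ in the notation there. In [1, Definition 3.1] the initial value $\gamma_r$ is deterministic. We let it depend on $X_r$, as in [1, §8]. This changes neither the laws started at $(r,y)$ nor the supremum. So $\Pi_{s,t}$ is the procedure $\Pi^{r,y}_{s,t}$ of [1].

## 4. Time consistency and the Feller property

**Proof of Theorem 1(b).** Each $J^\gamma_{s,t}$ is monotone, convex and continuous from below. These properties pass to the supremum.

For a finite set $\Delta$ of times, let $\mathcal W_s(\Delta)$ consist of the functions of $((X_d)_{d\in\Delta,\,d<s},X_s)$ that are lsc and bounded below. Then $J^\theta_{s,u}$ maps $\mathcal W_u(\Delta)$ into $\mathcal W_s(\Delta)$. When $\Delta\cap(s,u)=\emptyset$, this is Lemma 3 with $\xi=(X_d)_{d\in\Delta,\,d\le s}$. The general case follows from (5a).

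Fix $Y\in\mathcal W_t(\Delta)$. Consider pairs $\kappa=(\Lambda,\pi)$, ordered by inclusion, where $\Lambda\subset\Theta$ is finite and nonempty, and $\pi\subset[0,t]$ is finite and contains $0$ and $t$. Define
$$Y^\kappa_t=Y,\qquad Y^\kappa_s=\max_{\theta\in\Lambda}J^\theta_{s,s'}Y^\kappa_{s'}\quad(s<t), \tag{6}$$
where $s'$ is the first point of $\pi$ strictly after $s$. Then $Y^\kappa_s\in\mathcal W_s(\Delta)$.

Fix $s$. Consider the controls that, on $[s,t)$, take values in $\Lambda$ and switch only at times in $\pi$. By (5a), (5b) and backward induction, each of them satisfies $J^\gamma_{s,t}Y\le Y^\kappa_s$. Equality holds everywhere for the control that picks the first maximiser in (6), in a fixed ordering of $\Lambda$, at time $s$ and at each later point of $\pi$.

These classes of controls increase with $\kappa$ and exhaust all controls. Therefore
$$Y^\kappa_s\text{ increases with }\kappa,\qquad \Pi_{s,t}Y=\sup_\kappa Y^\kappa_s\in\mathcal W_s(\Delta).$$

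Any family $(\psi_\kappa)$ of lsc functions on a Euclidean space has a countable subfamily with the same supremum. Indeed, for each rational $q$, countably many of the open sets $\{\psi_\kappa>q\}$ cover their union. Since the pairs $\kappa$ form a directed set, there is an increasing sequence $\kappa_k$ with $Y^{\kappa_k}_s\uparrow\Pi_{s,t}Y$. The corresponding maximising controls are the required $\gamma^k$.

It remains to prove time consistency. Let $Y\in\mathcal W_u$. By (5a),
$$J^\gamma_{s,u}Y=J^\gamma_{s,t}J^\gamma_{t,u}Y\le\Pi_{s,t}\Pi_{t,u}Y.$$
Conversely, choose $\gamma^k$ with $J^{\gamma^k}_{t,u}Y\uparrow\Pi_{t,u}Y$. For any $\gamma$, monotone convergence gives
$$J^\gamma_{s,t}\Pi_{t,u}Y=\lim_kJ^\gamma_{s,t}J^{\gamma^k}_{t,u}Y\le\Pi_{s,u}Y,$$
because using $\gamma$ before $t$ and $\gamma^k$ from $t$ on is a control. Take the supremum over $\gamma$ in both inequalities. ∎

*Remark.* This argument uses only (5a), (5b) and the fact that $J^\theta$ preserves the cones $\mathcal W(\Delta)$. For the abstract penalties of [1, Theorem 6.6], these follow from the cocycle condition, locality and the Feller assumptions. So the argument applies in that setting too.

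**Proof of Theorem 1(c).** For $Y=h(X_t)$, formula (6) reads $Y^\kappa_s=v^\kappa(s,X_s)$. Here $v^\kappa(t,\cdot)=h$ and, for consecutive points $u<u'$ of $\pi$,
$$v^\kappa(s,x)=\max_{\theta\in\Lambda}E_{Q^\theta_{s,x}}\Big[v^\kappa(u',X_{u'})-\int_s^{u'}g^\theta(w,X_w)\,dw\Big],\qquad u\le s\le u'.$$
At $s=u'$ this identity is trivial. By Lemma 3 and backward induction, $v^\kappa$ is lsc and bounded below on each of the finitely many closed slabs $[u,u']\times\mathbb R^n$, and hence on their union. Neither $v^\kappa$ nor the maximising rules involve $r$. Take $v=\sup_\kappa v^\kappa$. ∎

## 5. The viscosity properties

Write $E^\gamma_{s,x}$ for $E^\gamma_{s,\omega}$ when $r=s$ and $\omega(s)=x$. Applying (F1) on each grid interval gives Dynkin's formula: for $\varphi\in C_b^{1,2}$,
$$E^\gamma_{s,x}\varphi(u,X_u)=\varphi(s,x)+E^\gamma_{s,x}\int_s^u(\partial+L^{\gamma_w})\varphi(w,X_w)\,dw. \tag{7}$$

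Parts (b) and (c) give $v(s,X_s)=\Pi_{s,u}(v(u,X_u))$ for $s\le u\le t$. Put $G^\theta=\partial\varphi+L^\theta\varphi-g^\theta$. Subtracting (7), we obtain
$$(v-\varphi)(s,x)=\sup_\gamma E^\gamma_{s,x}\Big[(v-\varphi)(u,X_u)+\int_s^uG^{\gamma_w}(w,X_w)\,dw\Big]. \tag{8}$$

**Proof of Theorem 1(d).** Write $z_0=(t_0,x_0)$ and use a constant control $\theta$ in (8). This gives
$$E^\theta_{t_0,x_0}\Big[\frac1{u-t_0}\int_{t_0}^uG^\theta(w,X_w)\,dw\Big]\le0 .$$
The function $G^\theta$ is lsc and bounded below, and paths are right continuous. Letting $u\downarrow t_0$, Fatou's lemma gives $G^\theta(z_0)\le0$. Take the supremum over $\theta$. ∎

The other two assertions need an estimate that is uniform in the control. We use a weight centred at the point under study. It controls growth at infinity and also localises at that point.

**Lemma 4.** Assume (G). Fix $z_0\in[0,t]\times\mathbb R^n$ and put $\rho(z)=(1+|z-z_0|^2)^{p/2}$.

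1. There is $\lambda\ge0$ such that, for all $\gamma$, $x$ and $s\le u\le t$,
$$E^\gamma_{s,x}\rho(u,X_u)\le e^{\lambda(u-s)}\rho(s,x).$$
2. If $F\le C(1+|x|)^p$ on $[0,t]\times\mathbb R^n$ and $\ell>F^*(z_0)$, then $F\le\ell+N(\rho-1)$ for some $N\ge0$.

*Proof.* 1. There is $\lambda\ge0$ with $(\partial+L^\theta)\rho\le\lambda\rho$ for all $\theta$. In the first case of (G), this holds because the first and second derivatives of $\rho$ are $O(\rho/(1+|x|))$. In the second case these derivatives are bounded, and (1) applies.

Let $\eta(y)=y/(1+\varepsilon y)$ for $y\geq0$. Then $\eta\circ\rho\in C_b^{1,2}$. Since $\eta$ is concave,
$$D^2(\eta\circ\rho)\le\eta'(\rho)D^2\rho,\qquad \tilde K(\eta\circ\rho)\le\eta'(\rho)\tilde K\rho.$$
Consequently
$$(\partial+L^\theta)(\eta\circ\rho)\le\eta'(\rho)\,(\partial+L^\theta)\rho\le\lambda\rho\,\eta'(\rho)\le\lambda\,\eta\circ\rho .$$
Apply (7) to $e^{-\lambda u}\eta(\rho(u,x))$ and let $\varepsilon\downarrow0$.

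2. On a neighbourhood of $z_0$ we have $F\le\ell$. Outside it, $\rho-1$ is at least a positive multiple of $(1+|x|)^p$. ∎

**Proof of Theorem 1(e).** Let $F=\sup_\theta G^\theta=\partial\varphi+H_\Theta\varphi$. By (G) and (1), $F\le C(1+|x|)^p$. Take any $\ell>F^*(z_0)$, and fix $u\in(t_0,t]$. Since $v\le\varphi$, formula (8) and Lemma 4 give, for $s<u$,
$$(v-\varphi)(s,x)\le(u-s)\Big[\ell+N\big(e^{\lambda(u-s)}\rho(s,x)-1\big)\Big].$$
The right side is continuous in $(s,x)$, so the same bound holds for $v^*-\varphi$. At $z_0$ it reads
$$0\le\ell+N\big(e^{\lambda(u-t_0)}-1\big).$$
Letting $u\downarrow t_0$ gives $\ell\ge0$. Hence $F^*(z_0)\ge0$. ∎

**Proof of Theorem 1(f).** Apply Lemma 4 with $z_0=(t,x_0)$, $F(u,x)=h(x)$ and $\ell>h(x_0)$. Since $-g^\theta\le C\rho$ for all $\theta$, the definition of $v$ gives
$$v(s,x)\le\ell+N\big(e^{\lambda(t-s)}\rho(s,x)-1\big)+C(t-s)e^{\lambda(t-s)}\rho(s,x).$$
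This is the growth bound. It also shows $v^*(t,x_0)\le\ell$. Let $\ell\downarrow h(x_0)=v(t,x_0)$. ∎

## 6. Proof of Corollary 2

In both cases the costs satisfy the standing assumptions of Theorem 1. So (a)–(c) hold.

**Part 1.** Clearly $H_\Theta\le H$. By (2), condition (S) gives equality. Each $g^\theta$ is usc, so Theorem 1(d) proves the claim whenever (S) holds.

It remains to verify (S) in the diffusion case. Fix $\theta^0\in\Theta$ and $c\in\Gamma(z)$. For large $K$, (F4) gives a continuous selection $\sigma$ of $\Gamma_K$ with $\sigma(z)=c$. The fields
$$\theta_k=(1-1/k)\,\sigma+\theta^0/k$$
take values in $\Gamma$ and have positive definite diffusion matrices. Hence they belong to $\Theta$. Since $\theta_k(z)\to c$ and $g$ is usc, (S) follows.

The same argument proves (S) in the jump case if $g(z,\cdot)$ is usc and $\Gamma_K$ is, for large $K$, lower hemicontinuous for the norm $|a|+|b|+\|m\mu\|_{\rm TV}$.

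**Part 2.** By (1) and dominated convergence, $z\mapsto\int\tilde K\varphi(z)\,d\mu$ is continuous for each $\mu$. Since $f$ is usc, so is $H\varphi$, and therefore $(H_\Theta\varphi)^*\le H\varphi$. By Theorem 1(e), it suffices to check (G).

In the diffusion case, (G) holds for every $p\ge\max(1,q)$.

In the jump case we show that the $g^\theta$ are bounded below uniformly in $\theta$, which gives (G) with $p=1$. Suppose instead that $g^{\theta_k}(u_k,x_k)\to-\infty$. We have $-g^\theta\le f(\cdot,0,0,0)$, and this usc function is bounded above on compact sets. So $|x_k|\to\infty$, and we may assume $|x_k-x_l|\ge3$ for $k\ne l$. Put
$$\chi_k(x)=(1-|x-x_k|)^+,\qquad \theta=\Big(1-\sum_k\chi_k\Big)\theta_1+\sum_k\chi_k\theta_k .$$
The sums are locally finite, and $\Gamma$ is convex valued and bounded. Hence $\theta\in\Theta$. But $g^\theta(u_k,x_k)=g^{\theta_k}(u_k,x_k)$, which contradicts the boundedness of $g^\theta$.

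**Part 3.** In the diffusion case, enlarge $p$ to cover the growth of $h$. By Theorem 1(c) and (f), $v$ and $v^*$ are locally bounded and equal $h$ at time $t$. Comparison gives $v^*\le v$. Thus $v$ is continuous and solves (E). Comparing it in both directions with any other solution gives uniqueness. ∎

## 7. Why the jump case needs a selection condition

Take $n=1$, $g=0$, $j(x)=2+\tanh x$, and
$$\Gamma(u,x)=\{(a,0,\beta\,\delta_{j(x)}):a,\beta\in[0,1]\}.$$
This map is bounded and has a closed graph. Its values are compact, convex and contain $0$. It is lower hemicontinuous for weak convergence of measures. So it satisfies the printed hypotheses of [1, Theorem 9.2].

Let $(a,0,\mu)$ be a Stroock field with values in $\Gamma$. For each $(u,x_0)$, the function $x\mapsto\mu(u,x)(\{j(x_0)\})$ is continuous and vanishes for $x\ne x_0$. It therefore vanishes at $x_0$ as well. Thus $\mu\equiv0$, and no admissible control jumps.

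For $h(x)=x^2$, the choice $a\equiv1$ is optimal, and
$$v(s,x)=x^2+t-s.$$
Choose $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-3,3]$. For $s<t$, the test function $\varphi=\chi v$ touches $v$ from below at $(s,0)$. At that point $\partial\varphi=-1$, $\frac12D^2\varphi=1$ and $\tilde K\varphi(s,0)(2)=4$. Hence
$$(\partial\varphi+H\varphi)(s,0)=4>0,$$
and $v$ is not a supersolution of (E). It does solve the equation with $H_\Theta$ in place of $H$, as Theorem 1 asserts.
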